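\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{QCD-Instantons in $e^\pm P$ Scattering\\
beyond the Leading Semi-Classical Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In leading semi-classical approximation, the hard photon of deep-inelastic scattering is known to cut off the integral over the instanton size. We extend this result to higher orders. A graph with any number of loops is cut off whenever at least two external partons are not connected to the current by quantum lines. The suppression is exponential for space-like invariants. At physical momenta it is faster than any power, once the incoming parton is put in a wave packet. The fixed-angle amplitude with $n_f$ quark pairs and $n_g$ final-state gluons is therefore free of large-size divergences through relative order $\alpha_s^{2n_f+n_g-2}$. For three flavours this is at least four orders beyond the leading one. For one flavour the order is optimal.
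\end{abstract}

\section*{Introduction}

The vacua of a non-abelian gauge theory are linked by tunnelling, and the instanton~\cite{bpst} is the classical path along which this occurs. Through the axial anomaly, each transition changes the chirality of massless QCD by $2n_f$ units~\cite{th}, which no ordinary Feynman graph can do. Searches for scattering events of this kind began at HERA and continue at the LHC~\cite{exp}.

The main obstacle to predicting their rate is the integral over the instanton ($I$) size $\rho$. The density grows as $d(\rho)\propto\rho^{\beta_0-5}$, with $\beta_0=11-\frac23 n_f$, and favours sizes for which the semi-classical expansion fails. In deep-inelastic scattering (DIS), Balitsky and Braun~\cite{bb} isolated a finite contribution to the structure functions and assigned the divergent rest to the parton densities. Moch, Ringwald and Schrempp~\cite{mrs,talk} then showed that nothing diverges at fixed angles in the process
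\begin{equation}
\gamma^\ast(q)+{\rm g}(p)\;\to\;\sum_{\rm flavours}^{n_f}\bigl[\overline{{\rm q}_L}+{\rm q}_R\bigr]+n_g\,{\rm g}\,.
\label{process}
\end{equation}
Their photon-quark vertex falls like $e^{-\rho\cQ}$, where $\cQ^2$ is the smaller of the virtualities of the photon and of the exchanged quark.

That result rests on an explicit Fourier transform and holds in leading semi-classical approximation. The predictions for HERA~\cite{rs} add the two-loop renormalization-group improvement of the density~\cite{mor} and a resummation of final-state tree graphs, but keep the leading-order photon vertex. The same vertex underlies the extension to lepton pair production~\cite{bru}. Purely hadronic predictions~\cite{kks} rely instead on Mueller's exponentiated initial-state corrections~\cite{mu}. To our knowledge, the cut-off has not been established for the complete set of graphs at any higher order. It is not automatic there, since the photon can pass its momentum to other partons before any of it reaches the instanton.

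This paper addresses the following points.

We first bring all graphs of $I$-perturbation theory to a common form and count their order (Sect.~2). An inequality between graph polynomials then gives an exponential cut-off at any number of loops, without evaluating any integral (Sect.~3). Continuation to physical momenta (Sect.~4) leads to the main result: \emph{at fixed angles, the size integral for the process (\ref{process}) converges at large $\rho$ through relative order $\alpha_s^{2n_f+n_g-2}$}. Finally, we show that for $n_f=1$ it diverges at the next order.

We take from the literature the propagators in the $I$-background~\cite{bccl,ly}, the matrix-tree theorem~\cite{bw}, analytic renormalization~\cite{speer} and geometric sector decomposition~\cite{ku}.

\section*{2. Instanton-Induced Processes in Higher Orders}

The process (\ref{process}) involves $N=2n_f+n_g+1$ partons. Their outgoing momenta are $k_0=-p,\,k_1,\dots,k_{N-1}$, with sum $q$. For a set $S$ of partons we write $k_S=\sum_{j\in S}k_j$. Scalar products are Euclidean, so that $k^2>0$ is space-like. The instanton has centre $z$ and colour orientation $U$. The integral over $U$ is compact and plays no part in the estimates.

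Call a function \emph{elementary} if it is a finite sum of terms, each a polynomial in the coordinates multiplied by powers of
\begin{equation}
\rho\,,\qquad (x-y)^2\,,\qquad Y_x\equiv(x-z)^2+\rho^2\,.
\label{elem}
\end{equation}
Here $x,y$ are any points other than $z$. Products and derivatives of elementary functions are elementary. The essential property is that \emph{$z$ enters a denominator only together with $\rho^2$}.

We work in the regular gauge for the instanton and in the background Feynman gauge for the fluctuations. We now check that all building blocks are elementary functions or integrals of them. In this list $z=0$, and $x=x_\mu\sigma_\mu$, $\overline x=x_\mu\overline\sigma_\mu$ inside matrix products.

\emph{i) Classical fields.} The gauge field is $gA^a_\mu=2\eta^a_{\mu\nu}x_\nu/Y_x$. The quark zero modes are constant spinors times $\rho\,Y_x^{-3/2}$.

\emph{ii) Ghost and quark propagators.} On a doublet of the instanton's $SU(2)$, the inverse of $-D^2$ is~\cite{bccl}
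\begin{equation}
\Delta(x,y)=\frac{M(x,y)}{4\pi^2(x-y)^2}\,,\qquad
M(x,y)=\frac{\rho^2+\overline x\,y}{\sqrt{Y_xY_y}}\,.
\label{delta}
\end{equation}
On the triplet, $M$ is replaced by $\frac12{\rm tr}(\tau^aM\tau^bM^\dagger)$, and on a singlet by $1$. This gives the ghost propagator. The two chiral blocks of the non-zero mode quark propagator are first covariant derivatives of $\Delta$~\cite{bccl}.

\emph{iii) Gluon propagator.} Let $\nabla^A_\mu=\overline\eta^A_{\mu\nu}D_\nu$ for $A=0,\dots,3$, with $\overline\eta^0_{\mu\nu}=\delta_{\mu\nu}$. Self-duality gives $\nabla^{A\dagger}\nabla^B=-D^2\delta^{AB}$, and the fluctuation operator is $\sum_A\nabla^A\nabla^{A\dagger}$. Its inverse on non-zero modes is formally $\sum_A\nabla^A\Delta\,\Delta\,\nabla^{A\dagger}$~\cite{bccl}. The convolution diverges logarithmically, which is cured by localized collective-coordinate constraints~\cite{ly}. We need this construction in explicit form.

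By Eq.~(\ref{delta}), as $w\to\infty$,
\[
\Delta(x,w)=\frac{\Omega(x)\Omega^\dagger(w)}{4\pi^2\,Y_w}+O(|w|^{-3})\,,\qquad
\Omega(x)=\frac{\overline x}{\sqrt{Y_x}}\,,
\]
with $\Omega$ taken in the appropriate representation. Since $D^2\Omega=0$, the field $\nabla^A\Omega$ is a zero mode. Let $\hat\Delta$ be $\Delta$ minus the first term on the right. Then
\begin{equation}
\hat G(x,y)=\sum_A\int d^4w\;\nabla^A\hat\Delta(x,w)\,\bigl[\nabla^A\hat\Delta(y,w)\bigr]^\dagger
\end{equation}
converges. It differs from the formal inverse only by terms with a zero mode on one side.

The twelve gluon zero modes $Z_i$ are elementary. As constraint functions $f_i$ we take the linear combinations of the $Z_j/Y^2$ with $\langle f_i,Z_j\rangle=\delta_{ij}$. The propagator is then
\begin{equation}
G=(1-\Pi)\,\hat G\,(1-\Pi)^\dagger\,,\qquad \Pi=\sum_iZ_i\,\langle f_i,\,\cdot\,\rangle\,,
\end{equation}
and the projectors remove the zero-mode terms. Thus $G$ is a sum of integrals of elementary functions over at most three auxiliary points.

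\emph{iv) Jacobian.} The gauge condition and the constraints have a joint Faddeev-Popov determinant, whose matrix is of first degree in the fluctuation field. Besides the usual ghosts, it is represented by twelve discrete ghosts with constant propagators. The new vertices contain the $Z_i$, the $f_i$ and derivatives of the $f_i$ with respect to the collective coordinates. All of these are elementary.

\emph{v) External legs.} The LSZ formula refers to the singular gauge, which is reached by rotating the field at an external point $y$ with $Uy/|y|$. We use the elementary matrix $U\Omega^\dagger(y)$ instead. Likewise, we multiply an external singular-gauge classical field by $y^2/Y_y$.

This changes the interpolating fields by factors $1+O(\rho^2/y^2)$ and leaves the LSZ residues unchanged. Indeed, combine the denominators containing $y$ into $[(y-y_0)^2+m^2]^{-n}$. The change is then a shift of $m^2$, and each derivative with respect to $m^2$ weakens the singularity at $k^2=0$ by one power of $k^2$.

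\medskip
By translation invariance we may put the current at $x_\gamma=0$ and integrate over $z$. Every graph is then a finite sum of integrals
\begin{equation}
I=\int d^4z\prod_{v\neq\gamma}d^4x_v\;e^{-\ii\sum_jk_j\cdot y_j}\;P(x,z)\prod_eA_e^{-a_e}\,,
\label{scalar}
\end{equation}
multiplied by powers of $\rho$. Here $P$ is a polynomial, and the $x_v$ include the external points $y_j$. Each \emph{edge} $e$ either joins two points, with $A_e=(x_u-x_v)^2$, or joins a point to $z$, with $A_e=Y_{x_v}$. We join every point to $z$, using the exponent zero where necessary.

Higher orders bring the usual ultraviolet, soft and collinear singularities, which we treat as follows.

For the \emph{ultraviolet}, we shift each exponent by an independent regulator $\lambda_e$, before any derivatives of propagators are taken. The integral (\ref{scalar}) converges absolutely when the exponents of the edges at $z$ are large and the others are small and positive. Elsewhere it is defined by continuation. Analytic renormalization takes an iterated Laurent coefficient at $\lambda=0$~\cite{speer}; for a convergent graph this is simply its value.

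Any other local subtraction scheme differs by graphs in which divergent subgraphs, tadpoles included, are shrunk to points. The new vertices are built from Taylor coefficients of the smooth factors at coincident points, so they are elementary. We count them among the graphs, at the order of the subgraph they replace. This covers the counterterms required by gauge invariance.

For the \emph{soft and collinear} singularities, we move the legs off shell by amounts $k_j^2\propto\delta_j$ and take the Mellin transform
\begin{equation}
\prod_j\int_0^{\overline\delta}d\delta_j\;\delta_j^{\,\sigma_j-1}\;I\,.
\label{mellin}
\end{equation}
The LSZ residue, and the coefficient of any power of $\ln\delta_j$ accompanying it, is a Laurent coefficient in the $\sigma_j$. It does not depend on $\overline\delta$. We call these renormalized on-shell quantities the \emph{coefficients} of the graph.

\medskip
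It remains to count orders. A \emph{cluster} is a connected component of a graph, where only quantum lines count as connections. Clusters containing neither a parton nor the current correct the density by polynomials in $\ln\rho$.

A cluster with $n$ external partons, $n_0$ quark zero modes and $L$ loops carries the factor $g^{\,n+n_0+2L-2}$, whether or not it contains the current. An external classical field, for instance, has $n=1$, $n_0=L=0$ and gives $1/g$. Since the $n$ add up to $N$ and the $n_0$ to $2n_f$, the graph is of order
\begin{equation}
d(\rho)\;g^{\,2n_f-N+2r}\,,\qquad r=\sum_{\rm clusters}(n+L-1)\,.
\label{order}
\end{equation}
A quark line between two zero modes vanishes by chirality, so a cluster with $n=0$ must contain a loop. Hence no term in the sum is negative. The leading semi-classical approximation is $r=0$, and $\alpha_s^r$ is the relative order of the graph.

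Let $C$ be the set of partons in the cluster of the current. Eq.~(\ref{order}) gives $|C|\le r+1$. Therefore
\begin{equation}
r\le N-3\quad\Longrightarrow\quad\mbox{at least two partons lie outside }C\,.
\label{two}
\end{equation}

\section*{3. The Dynamical Cut-off at Any Number of Loops}

Consider a graph $\Gamma$ at on-shell, possibly complex, momenta with the following properties:
\begin{itemize}
\item[(a)] $k_S^2>0$ for every set $S$ of two or more partons belonging to one cluster;
\item[(b)] the hard scale is positive,
\begin{equation}
\cQ_\Gamma^2\equiv\min_{S\subseteq C}\,(q-k_S)^2>0\,.
\label{scale}
\end{equation}
\end{itemize}
All these invariants are taken real, and the minimum includes the empty set. Property (b) requires at least two partons outside $C$. We move leg $j$ off shell by $k_j\to k_j+\delta_ju_j$, with $k_j\cdot u_j>0$. For small $\overline\delta$ the strict inequalities persist, and the minimum (\ref{scale}) stays above some $\cQ^2$ as close to $\cQ_\Gamma^2$ as we wish.

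The derivation of the cut-off has three steps.

\emph{Parametric representation.} Insert
\[
A_e^{-a_e}=\frac1{\Gamma(a_e)}\int_0^\infty d\alpha_e\,\alpha_e^{a_e-1}e^{-\alpha_eA_e}
\]
into Eq.~(\ref{scalar}). The integrals over $z$ and the $x_v$ become Gaussian. Their quadratic form is the Laplacian of the network of edges, grounded at $x_\gamma$. By the matrix-tree theorem~\cite{bw}, for $P=1$ they give a constant times
\begin{equation}
\cU^{-2}\exp\left[-\rho^2B-\frac{\cF}{4\,\cU}\right],
\label{gauss}
\end{equation}
where
\begin{equation}
B=\sum_{e\ {\rm at}\ z}\alpha_e\,,\qquad
\cU=\sum_{\rm trees}\ \prod_{e}\alpha_e\,,\qquad
\cF=\sum_{\mbox{\scriptsize 2-forests}}k_S^2\ \prod_{e}\alpha_e\,.
\end{equation}
The last two sums run over spanning trees and spanning forests with two components, and each product is over the edges they contain. The set $S$ consists of the partons in the component that does not contain $x_\gamma$.

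A general $P$ adds polynomials in the momenta and in the entries of the inverse Laplacian. Each such entry is a polynomial in the $\alpha_e$ divided by $\cU$.

Now scale all $\alpha_e$ by $\tau$, keeping one of the new parameters equal to one. The $\tau$-integral is
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau}\,\tau^\nu
\exp\left[-\tau\rho^2B-\frac{\cF}{4\tau\,\cU}\right]
=\frac{2\,\cK_\nu(\rho^2\cX)}{(2\rho^2B)^{\nu}}\,,\qquad
\cX\equiv\frac{B\cF}{\cU}\,.
\end{equation}
Here $\nu$ equals $\sum_e\lambda_e$ plus a constant, and we have introduced
\begin{equation}
\cK_\nu(s)\equiv s^{\nu/2}K_\nu(\sqrt s)\,,\qquad
\cK_{\nu+1}'(s)=-\tfrac12\,\cK_\nu(s)\,.
\label{kernel}
\end{equation}
Up to powers of $\rho$, polynomials in the momenta and entire functions of the regulators, the transform (\ref{mellin}) is thus a finite sum of integrals
\begin{equation}
J=\int\prod_j\frac{d\delta_j}{\delta_j}\,\delta_j^{\,\sigma_j+m_j}\;
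{\prod_e}'\,\frac{d\alpha_e}{\alpha_e}\,\alpha_e^{\lambda_e+m_e}\;
\cU^{-m}B^{-\nu}\;\cK_\nu(\rho^2\cX)\,,
\label{J}
\end{equation}
with constants $m_j$, $m_e$, $m$. The prime omits the parameter fixed to one.

\emph{The basic inequality.} Let $\cW$ be the sum of $\prod_e\alpha_e$ over the 2-forests that separate $z$ from $x_\gamma$.

In such a forest, the component containing $x_\gamma$ avoids $z$ and so lies within the cluster of the current. Its partons form a subset $S'\subseteq C$. The coefficient of the forest in $\cF$ is therefore $(q-k_{S'})^2\ge\cQ^2$.

In any other 2-forest, the component without $x_\gamma$ avoids $z$ as well. It lies within a single cluster, and its coefficient is non-negative by (a). Hence
\begin{equation}
\cF\ge\cQ^2\,\cW\,.
\label{ineq1}
\end{equation}

Next, take any spanning tree. It contains exactly one path from $z$ to $x_\gamma$. Deleting the first edge of this path leaves a 2-forest that separates the two points, and the deleted edge ends at $z$. Every monomial of $\cU$ therefore occurs in $B\cW$, so that
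\begin{equation}
B\,\cW\ge\cU\,.
\label{ineq2}
\end{equation}
If the $\alpha_e$ are read as conductances, this is the familiar fact that the resistance between $z$ and any other node is at least $1/B$. Together, the two inequalities give
\begin{equation}
\cX\ge\cQ^2\qquad\mbox{on the whole domain of integration.}
\label{key}
\end{equation}

\emph{Removal of the regulators.} For a convergent integral, Eq.~(\ref{key}) already implies exponential decrease. We must show that the decrease survives the subtractions. To this end we use the sectors of Ref.~\cite{ku}.

Each of $B$, $\cU$ and $\cF$ is a sum of monomials in the $\alpha_e$ and $\delta_j$. The coefficients are smooth and strictly positive for $0\le\delta_j\le\overline\delta$. In the variables $\ln\alpha_e$ and $\ln(\delta_j/\overline\delta)$, the domain of integration is a polyhedral cone. Cut it along the coordinate hyperplanes and along all hyperplanes on which two of the monomials are equal. Then divide the pieces into simplicial cones with integer generators.

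In each resulting sector, the $\alpha_e$ and $\delta_j/\overline\delta$ are monomials in new variables $t_i\in(0,1]$. In each of the three polynomials, one monomial dominates throughout the sector. The ratios of the other monomials to it are bounded, and so have non-negative exponents. Each polynomial is therefore a monomial in the $t_i$ times a function that is smooth and positive on the \emph{closed} unit cube.

The same then holds for $h\equiv1/\cX$. By Eq.~(\ref{key}), $h$ is bounded, so none of its exponents is negative. Thus \emph{$h$ is smooth on the closed cube}, with $0\le h\le1/\cQ^2$. The sector contributes
\begin{equation}
\int_0^1\prod_i dt_i\;t_i^{\,c_i-1}\;H(t)\;\cK_\nu\!\left(\rho^2/h(t)\right),
\label{sector}
\end{equation}
where $H$ is smooth in $t$ and entire in the regulators.

The $c_i$ are affine functions of $(\lambda,\sigma)$, and none is constant. Indeed, the regulators enter through $\prod_e(\alpha_e/B)^{\lambda_e}\prod_j\delta_j^{\sigma_j}$. A constant $c_i$ would mean that $t_i$ occurs in no $\delta_j$ and in no ratio of the $\alpha_e$, which is impossible.

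We continue Eq.~(\ref{sector}) to the physical values of the regulators by repeated use of
\begin{equation}
\int_0^1dt\;t^{c-1}F(t)=\frac1c\left[F(1)-\int_0^1dt\;t^{c}F'(t)\right].
\label{ibp}
\end{equation}
The result is a holomorphic numerator divided by a product of $\rho$-independent linear factors. The numerator is bounded by the suprema of finitely many $t$-derivatives of $H\,\cK_\nu(\rho^2/h)$.

By Eq.~(\ref{kernel}), the $n$-th $h$-derivative of $\cK_\nu(\rho^2/h)$ is a finite sum of terms $\rho^{2l}h^{-n-l}\cK_{\nu-l}(\rho^2/h)$. For $\rho\ge1/\cQ$, each term is bounded by a power of $\rho/\sqrt h$ times $e^{-\rho/\sqrt h}$. These derivatives vanish at $h=0$, and $\rho/\sqrt h\ge\rho\cQ$ everywhere. The numerator is therefore bounded by a power of $\rho$ times $e^{-\rho\cQ}$, uniformly in a neighbourhood of the physical values of the regulators.

By Cauchy's formula, the same bound holds for each of its Taylor coefficients. Every iterated Laurent coefficient is a finite linear combination of these. We conclude:

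\medskip\noindent
\emph{Under the conditions (a) and (b), every coefficient $\mathcal A_\Gamma$ of a graph with any number of loops obeys}
\begin{equation}
\mathcal A_\Gamma(\rho)=O\!\left(e^{-(1-\epsilon)\rho\,\cQ_\Gamma}\right)
\qquad(\rho\to\infty)
\label{expo}
\end{equation}
\emph{for every $\epsilon>0$.}

\medskip
Because the bound is uniform in the regulators, the integration over large $\rho$ commutes with renormalization and with the on-shell limit.

\emph{Example}: Suppose that no cluster contains more than one parton, and that $C$ consists of an outgoing quark of momentum $k$. Condition (a) is empty, and $\cQ_\Gamma^2=\min\{q^2,q'^2\}$ with $q'=q-k$. This is the scale of Refs.~\cite{mrs,talk}, and it is positive at physical fixed-angle momenta. By Eq.~(\ref{expo}), it governs the photon-quark vertex to all loop orders.

As a check, the leading-order vertex of Refs.~\cite{mrs,talk} can be rewritten with Eq.~(\ref{kernel}) as
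\begin{align}
V&=\frac{q'}{q'^2}\,\cK_1(\rho^2q'^2)
+\frac{k}{2q\cdot k}\left[\cK_1(\rho^2q^2)-\cK_1(\rho^2q'^2)\right]\nonumber\\
&=\rho^2q'\,\cK_{-1}(\rho^2q'^2)
-\frac{\rho^2}{2}\,k\int_0^1d\tau\;\cK_0\!\left(\rho^2\left[(1-\tau)q^2+\tau q'^2\right]\right).
\label{lo}
\end{align}
This has the form (\ref{J}), and it saturates the inequality (\ref{key}).

\section*{4. Continuation to the Deep-Inelastic Regime}

At physical momenta, general graphs violate (a) and (b). Two outgoing partons have a time-like sum, and so do the photon and the incoming parton. A pointwise bound like (\ref{expo}) then fails. This is seen already in Eq.~(\ref{lo}): if the quark is crossed to the initial state, $q'^2$ becomes negative and the Bessel functions oscillate. We now show that large instantons decouple nevertheless, for every graph with at least two partons outside $C$.

Denote Minkowski products by $(\,\cdot\,,\cdot\,)$. Let $\ell_0,\dots,\ell_{N-1}$ and $u$ be forward light-like vectors, no two of them parallel. This is the precise meaning of \emph{fixed angles}. Put
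\begin{equation}
k_0=-\xi\,\ell_0+\delta_0u\,,\qquad k_j=\ell_j+\delta_ju\quad(j\ge1)\,,
\end{equation}
so that $\xi>0$ is the momentum fraction of the incoming parton. Let $v_S$ be the value of $k_S$ at $\xi=0$. The Euclidean invariants are
\begin{equation}
k_S^2=\xi\,a_S+\zeta\,b_S\,,\qquad
a_S=\begin{cases}2(\ell_0,v_S)\,,&0\in S\,,\\ 0\,,&0\notin S\,,\end{cases}
\qquad b_S=(v_S,v_S)\,,
\label{path}
\end{equation}
with $\zeta=-1$. Both $a_S$ and $b_S$ are polynomials in the $\delta_j$ with non-negative coefficients. Moreover,
\begin{equation}
a_S+b_S\ \ge\ \cQ_0^2\equiv\min_{i<j}\,2(\ell_i,\ell_j)>0\qquad\mbox{for }|S|\ge2\,.
\label{q0}
\end{equation}

Now let $\zeta=e^{-\ii\phi}$ with $0\le\phi\le\pi$. This path is realized by four-dimensional complex momenta: divide $\ell_0$ by $\sqrt{-\zeta}$, and multiply $u$ and the other $\ell_j$ by it. The limit $\phi\to\pi$ is the physical one, with Feynman's prescription $k_S^2-\ii0$.

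At $\phi=0$, conditions (a) and (b) both hold. For (b), note that $q-k_S$ with $S\subseteq C$ is the total momentum of at least two partons. Together with Eq.~(\ref{two}), this shows that at $\phi=0$ the \emph{complete} integrand decreases exponentially through order $r=N-3$.

Along the path, Eq.~(\ref{path}) gives $\cF=\xi\cF_a+\zeta\cF_b$. We form the sectors for $\cF_a+\cF_b$ and define
\begin{equation}
\frac1h=\frac{B\,(\cF_a+\cF_b)}{\cU}\,,\qquad
\theta=\frac{\cF_b}{\cF_a+\cF_b}\in[0,1]\,.
\end{equation}
As before, $h$ is smooth on the closed cube, now with $h\le1/\cQ_0^2$. The function $\theta$ is smooth too, since every monomial of $\cF_b$ occurs in the denominator. Neither depends on $\xi$ or $\zeta$. The kernel in Eq.~(\ref{sector}) becomes
\begin{equation}
\cK_\nu(s)\,,\qquad s=\frac{\rho^2}{h}\left[\xi(1-\theta)+\zeta\theta\right].
\end{equation}
For $\zeta$ off the negative axis, the bracket stays away from that axis and from zero. The estimates of Sect.~3 then apply with a smaller rate of decrease, and the coefficients are analytic in $\zeta$.

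To reach $\phi=\pi$, we introduce a wave packet $\psi(\xi)$ that is smooth and has compact support in $\xi>0$. We also cut off the size integral by a smooth function $\Theta$, equal to one for small and to zero for large arguments:
\begin{equation}
\cT(\rho_c)=\int d\xi\;\psi(\xi)\int d\rho\;d(\rho)\;\Theta(\rho/\rho_c)\;\mathcal A_\Gamma(\rho,\xi)\,.
\end{equation}
The ultraviolet end of the size integral is not at issue here, and may be removed by a fixed smooth cut-off.

The difference $\cT(2\rho_c)-\cT(\rho_c)$ involves only sizes $\rho=\eta\rho_c$ with $\eta$ in a fixed compact subset of $(0,\infty)$. Apart from a power of $\rho_c$, it is obtained from Eq.~(\ref{sector}) by replacing the kernel with
\begin{equation}
W(\omega,\theta)=\int d\eta\,d\xi\;\Psi(\eta,\xi)\;\cK_\nu(s)\,,\qquad
s=\omega\,\eta^2\left[\xi(1-\theta)+\zeta\theta\right].
\label{W}
\end{equation}
Here $\omega=\rho_c^2/h\ge\rho_c^2\cQ_0^2$. The function $\Psi$ is smooth with compact support. It absorbs the density, the tensor structures and the external wave functions.

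The operator
\begin{equation}
\mathcal D=\frac\eta2\,\frac{\partial}{\partial\eta}+(\zeta-\xi)\,\frac{\partial}{\partial\xi}
\qquad\mbox{obeys}\qquad\mathcal Ds=\zeta\,\omega\,\eta^2
\end{equation}
for \emph{every} $\theta$. By Eq.~(\ref{kernel}),
\begin{equation}
\cK_\nu(s)=-\frac{2}{\zeta\,\omega\,\eta^2}\;\mathcal D\,\cK_{\nu+1}(s)\,.
\end{equation}
After $n$ integrations by parts, we obtain
\begin{equation}
W=\omega^{-n}\int d\eta\,d\xi\;\Psi_n(\eta,\xi)\;\cK_{\nu+n}(s)\,,
\end{equation}
where $\Psi_n$ is bounded uniformly in $\phi$ and does not depend on $\omega$ or $\theta$.

For ${\rm Re}\,\mu>0$, the function $\cK_\mu(s)$ is continuous on the closed half-plane $-\pi\le\arg s\le0$, including $s=0$. There it is bounded by a constant times $(1+|s|)^{{\rm Re}\,\mu/2}$. Hence $W=O(\omega^{({\rm Re}\,\nu-n)/2})$ for all large $n$. Each derivative with respect to $\theta$ or $\omega$ lowers the index by one and costs at most one power of $\omega$.

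Since $n$ is arbitrary, $W$ and all its derivatives fall faster than any power of $\omega$. They do so uniformly in $\theta$ and $\phi$, and they are continuous up to $\phi=\pi$. Consequently $W(\rho_c^2/h,\theta)$ is smooth on the closed cube, and all its $t$-derivatives fall faster than any power of $\rho_c\cQ_0$. The continuation (\ref{ibp}) in the regulators proceeds as before, and gives the same decrease for $\cT(2\rho_c)-\cT(\rho_c)$.

Summing over successive doublings of $\rho_c$, we find at physical momenta
\begin{equation}
\cT(\rho_c)=\cT(\infty)+O\!\left((\rho_c\cQ_0)^{-n}\right)\qquad\mbox{for every }n\,.
\label{main}
\end{equation}
The limit does not depend on $\Theta$, because the difference of two cut-offs again leads to Eq.~(\ref{W}). By the uniformity in $\phi$, it equals the result of first integrating over $\rho$ at $\phi=0$ and then continuing. Combining this with Eq.~(\ref{two}), we arrive at the main result:

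\medskip\noindent
\emph{For all helicities and colours, the fixed-angle amplitude of the process (\ref{process}) has a size integral that converges at large $\rho$, in the sense of Eq.~(\ref{main}), through relative order}
\begin{equation}
\alpha_s^{\,N-3}=\alpha_s^{\,2n_f+n_g-2}\,.
\label{range}
\end{equation}
\emph{To this order, its dependence on a smooth cut-off at $\rho_c$ vanishes faster than any power of $1/(\rho_c\cQ_0)$.}

\medskip
For $n_f=3$ the result extends through $\alpha_s^{4+n_g}$, and every additional gluon adds one protected order. The derivation did not use the identity of the partons. The condition $r\le N-3$ therefore also covers quark targets and additional quark pairs. It covers $e^+e^-$ annihilation as well, where $\theta=1$ and no wave packet is needed.

\emph{Example}: For $n_f=1$, the order (\ref{range}) cannot be raised, whatever $n_g$. At $r=N-2$, Eq.~(\ref{order}) leaves only one type of graph that escapes our bound. It consists of a tree containing the current and $N-1$ partons, times a classical factor for the last parton.

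Let the last parton be the quark, with momentum $k$. It contributes the amputated zero mode $2\pi\rho^{3/2}U\epsilon$~\cite{mrs}. The tree contains the conjugate zero mode and passes the total momentum $k$ to the instanton. Its singularity at $k^2=0$ comes from the region where the whole tree is far from $z$. There, in the singular gauge, the zero mode is $2\pi\rho^{3/2}\epsilon\,U^\dagger$ times a free quark propagator. Any further link to the instanton weakens the singularity by one power of $k^2$.

The average over $U\in SU(3)$ gives a factor $1/3$. Up to a phase, the pole term of the amputated graph is therefore
\begin{equation}
m_I\;\overline\chi\,\frac{\gamma\cdot k}{k^2}\,\mathcal M\,,\qquad
m_I=\frac{4\pi^2}{3}\int d\rho\;\rho^3\,d(\rho)\ \propto\int d\rho\;\rho^{\beta_0-2}\,.
\label{mass}
\end{equation}
Here $\overline\chi$ is the external spinor, and $\mathcal M$ is the ordinary tree amplitude for $\gamma^\ast{\rm g}\to\overline{{\rm q}_L}\,{\rm q}_L+n_g\,{\rm g}$ with the quark spinor removed. The constant $m_I$ is the known $I$-induced quark mass~\cite{cks}. It diverges as a power at large $\rho$.

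With $k=\ell+\delta u$, the on-shell limit of Eq.~(\ref{mass}) is $m_I\,\overline\chi\,(\gamma\cdot u)\,\mathcal M/(2u\cdot\ell)$. Choose $u$ independently for each leg. This term is then singular when $u$ becomes parallel to $\ell$, with a coefficient proportional to the on-shell perturbative amplitude. None of the other unprotected graphs has this singularity, so the term cannot cancel. The massless amplitude thus depends on large instantons at relative order $\alpha_s^{N-2}$. In particular, for the simplest process of Ref.~\cite{mrs}, with $N=3$, only the leading order is free of them.

For $n_f\ge2$ we have not determined whether the first unprotected order actually diverges. Our results also concern only fixed orders in the one-instanton sector. They do not bound the numerical size of the corrections, and they are not uniform in the soft and collinear limits that enter the structure functions.

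\end{document}
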